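# Information and rent dissipation in all-pay contests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how little can be spent in an all-pay auction when the contestants' information is unrestricted. There are $n$ players and a prize with a common value in $[0,1]$ and mean $\mu$. For every $n$ and $\mu$, we find the exact minimum of expected aggregate investment over all priors, information structures and equilibria. With two players it equals the revenue guarantee of the first-price auction. With three or more it is strictly lower, and it converges to $e^\mu-1-\mu$. When the value is known, the result identifies the most profitable correlated equilibrium of the all-pay auction: the dissipated share of the prize is about $0.789$ with three players and falls to $e-2$ as their number grows. We also find the most profitable correlated equilibrium for every reserve price.

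## 1 Introduction

Lobbyists seeking a license, firms racing for a patent, and employees competing for promotion all spend resources that they do not recover if they lose. The basic model of such competition is the all-pay auction, and its best-known prediction is *full rent dissipation*: identical players who know the value of the prize spend all of it in expectation. This prediction assumes that the players act independently. In practice they talk to each other, take advice from the same intermediaries, and observe related signals about the prize.

In this paper, we determine how much dissipation survives when nothing is assumed about these channels. Players have a common value for the prize and may receive arbitrary private signals. They cannot make side payments or binding agreements. We call the lowest expected aggregate investment consistent with equilibrium the *guarantee* of the contest.

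The problem has been open even when the value is known, so that signals serve only to correlate play. Pavlov (2023) showed that correlation does not help two players but does help three or more, and that it can help two players facing a reserve price. To our knowledge, the largest possible gain has not been determined in either case. For an uncertain value, Bergemann, Brooks and Morris (2017) found the guarantee of the first-price auction, but its all-pay counterpart has not been known.

We first review a benchmark with independent signals, which is the worst case for the first-price auction. We then solve the all-pay problem for every number of players and every mean value. The benchmark remains the worst case with two players, and only with two. With a known value, every correlated equilibrium dissipates at least $e-2\approx0.718$ of the prize, whatever the number of players, and this constant cannot be improved. Finally, we obtain the players' maximal total payoff for a known value and any reserve price.

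The difficulty is that incentive constraints bind in both directions. In the worst equilibrium, players who invest little are tempted to invest more, and players who invest a lot are tempted to invest less. We separate the two sets of constraints by a free boundary, which solves a linear differential equation. The same boundary yields a bound for all equilibria and an equilibrium that attains it.

Section 2 discusses earlier work, and Section 3 sets up the model. Section 4 presents the benchmark, and Section 5 contains the main results. Section 6 adds a reserve price, and Section 7 concludes. Proofs omitted from the text are in Appendix A.

## 2 Related literature

Full dissipation in the Nash equilibria of the symmetric all-pay auction is due to Hillman and Riley (1989) and Baye, Kovenock and de Vries (1996). Krishna and Morgan (1997), Rentschler and Turocy (2016) and Chi, Murto and Välimäki (2019) solve the game for particular classes of correlated signals. Morath and Münster (2008) and Lu, Ma and Wang (2018) compare particular disclosure policies. We optimize over all information structures.

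The closest paper is Pavlov (2023). He proves that, with two bidders and no reserve price, every correlated equilibrium is payoff equivalent to the Nash equilibrium. He also constructs correlated equilibria with positive payoffs for three or more symmetric bidders, and for two with a reserve price. The idea that a mediator can lower spending by privately telling some players to stay out comes from his work. We supply the optimal equilibria and the matching bounds. For first-price auctions, correlated equilibria are analyzed by Feldman, Lucier and Nisan (2016), and collusion through recommendations is analyzed with linear programming by Lopomo, Marx and Sun (2011).

Our formulation uses the Bayes correlated equilibrium of Bergemann and Morris (2016). Bergemann, Brooks and Morris (2017) derive the first-price guarantee from upward deviations alone. Bergemann, Brooks and Morris (2019) show that other standard auctions cannot guarantee more. Du (2018) and Brooks and Du (2021) bound revenue by adding weighted incentive constraints to it and minimizing profile by profile, and we use this general method. Zhang (2026) computes first-price guarantees under coarse equilibria, including the case in which only the mean and range of the value are known. What is new here is the choice of weights on upward and downward deviations, together with the equilibrium that makes them tight.

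## 3 Model setup

There are $n\ge2$ risk neutral players, and we write $m=n-1$. The prize has a common value $v\in[0,1]$ with mean $\mu\in(0,1]$. Each player $i$ chooses an investment $a_i\in\{0\}\cup[r,\infty)$, where $r\in[0,1)$ is a reserve price. The highest investment wins, and ties are broken by any rule. If $r>0$, choosing $0$ means staying out, and the prize is withheld when everyone stays out.

Let $I_i$ be the indicator that $i$ wins, and let $M_i=\max_{j\ne i}a_j$. Player $i$'s payoff is $vI_i-a_i$.

**Information.** An information structure is a joint distribution of $v$ and $n$ private signals. Players observe their signals and play a Bayes Nash equilibrium. The resulting distribution of $(v,a_1,\dots,a_n)$ is an *equilibrium outcome*.

Every equilibrium outcome is *obedient*: no player gains by replacing $a_i$ with a measurable function of $a_i$. Conversely, an obedient distribution is an equilibrium outcome when each player's signal is her recommended investment. If $\mu=1$, then $v=1$, and equilibrium outcomes are exactly the correlated equilibria of the complete-information game. Investments above $1$ are strictly dominated, so $a_i\le1$ almost surely.

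**The objective.** Let $R=\mathbb E\sum_i a_i$ be expected aggregate investment, and let $\Pi$ be the sum of expected payoffs. For $r=0$ we have $\Pi=\mu-R$. In this case, the guarantee $\rho_n(\mu)$ is the infimum of $R$ over all priors on $[0,1]$ with mean $\mu$, all information structures and all equilibria.

**Notation.** We write $z^+=\max\{z,0\}$, $z^-=\max\{-z,0\}$ and $t\vee r=\max\{t,r\}$.

## 4 Independent signals

Let $r=0$. Suppose each player independently receives a low signal with probability $\theta=(1-\mu)^{1/n}$ and a high signal otherwise. The value is $1$ if some signal is high and $0$ if none is.

Let low types invest zero, and let high types randomize so that a player's unconditional investment has cdf $(\theta^m+a)^{1/m}$ on $[0,1-\theta^m]$. Every positive investment in this range pays $\theta^m$ to a high type and zero to a low type, so this is an equilibrium. Aggregate investment is

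$$
R^{\rm I}_n(\mu)=\mu-n(1-\theta)\theta^m=\int_0^\infty\Big[(1+x/m)^{-n}-(1-\mu)\Big]^+dx. \tag{1}
$$

This information structure is the worst case of Bergemann, Brooks and Morris (2017). The quantity (1) is the revenue guarantee of the first-price auction over priors on $[0,1]$ with mean $\mu$; Appendix A.1 recalls their argument. Note that $R_n^{\rm I}(1)=1$ for every $n$.

## 5 Arbitrary information

We derive a family of bounds in Section 5.1, choose one of them in Section 5.2, and attain it in Section 5.3.

### 5.1 A lower bound

This subsection allows any $r\in[0,1)$. A player who invests slightly more than $y\ge r$ wins whenever $M_i\le y$. Apply obedience to rational deviations and take limits from above. For almost every $a$ and all $y\ge r$, we obtain

$$
\mathbb E\big[v\,(\mathbf 1\{M_i\le y\}-I_i)\,\big|\,a_i=a\big]\le y-a. \tag{2}
$$

To weight these constraints, we use a *score*: a nondecreasing function $\varphi$ on $\{0\}\cup[r,1]$ that is continuous on $[r,1]$. For a losing investment $a$ and a winning investment $t$, let

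$$
h(a,t)=\varphi(a)+\varphi(t)/m. \tag{3}
$$

The values of $h$ for the $m$ losers add up to the total score of all players. Where $h<0$, we weight the loser's incentive to overtake the winner. Where $h>0$, we weight the winner's incentive to drop below the runner-up. After accounting for the cost of these deviations, investment $a$ contributes

$$
T(a)=\varphi(a)+\int_a^1h(a,t\vee r)^-\,dt-\int_r^{a\vee r}h(t,a)^+\,dt. \tag{4}
$$

This gives our first result, proved in Appendix A.2.

**Proposition 1.** *Suppose a score $\varphi$ and a number $p$ satisfy $T(a)\le a-p$ for all $a\in\{0\}\cup[r,1]$. If $r>0$, suppose also that $\varphi(r)\le m/n$. Then every equilibrium outcome satisfies*

$$
\mu-\Pi\ \ge\ np+(1-\mu)\,n\varphi(0). \tag{5}
$$

### 5.2 The boundary

For the rest of Section 5, let $r=0$. We describe the boundary $h=0$ by two curves, $s(x)\le b(x)$, that start from $s(0)=b(0)=p$. Writing $\delta=1-b+s$, let

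$$
b'(x)=\frac{m-1+\delta(x)}{n(1+x)},\qquad s'(x)=-\frac{m\,\delta(x)}{n(m+x)}. \tag{6}
$$

The equation $\delta'=s'-b'$ is linear. Its solution with $\delta(0)=1$ is

$$
\delta(x)=\frac{1-\frac{n-2}{n}J(x)}{(1+x)^{1/n}(1+x/m)^{m/n}},\qquad J(x)=\int_0^x\Big(\frac{1+y/m}{1+y}\Big)^{m/n}dy. \tag{7}
$$

Let $\eta(x)=\delta(x)/(1+x/m)$. Both $\delta$ and $\eta$ are strictly decreasing while positive. For $n\ge3$ they cross zero once, and for $n=2$ we have $\delta=1/(1+x)$. From (6), $((1+x)\delta)'=-\frac{n-2}{n}(1-\eta)$, and hence

$$
(n-2)\Big(x-\int_0^x\eta\Big)=n\big(1-(1+x)\delta(x)\big). \tag{8}
$$

Fix $X>0$ with $\delta(X)\ge0$, and set $p=\frac1n\int_0^X\eta$. Then $s(X)=0$ and $\bar b:=b(X)=1-\delta(X)\le1$. Define the score by

$$
\varphi(s(x))=-\frac xn,\qquad \varphi(b(x))=\frac{mx}{n}, \tag{9}
$$

and let it be constant on $[\bar b,1]$. We show in Appendix A.3 that

$$
T(a)=a-p\ \text{ for } a\le\bar b,\qquad T(a)\le a-p\ \text{ for }a>\bar b. \tag{10}
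$$

Since $n\varphi(0)=-X$, Proposition 1 yields

$$
R\ \ge\ \int_0^X\big[\eta(x)-(1-\mu)\big]dx. \tag{11}
$$

The best choice of $X$ solves $\eta(X)=1-\mu$. A solution exists unless $n=2$ and $\mu=1$. In that case, letting $X\to\infty$ gives $R\ge1$, which the Nash equilibrium attains.

### 5.3 The least dissipative equilibrium

Let $\eta(X)=1-\mu$. We specify a measure $G$ that gives the expected number of players at each investment. It has an atom $S(X)$ at zero and a density $g$ on $(0,\bar b)$, where

$$
g(s(x))=\frac{S(x)}{m\delta(x)},\qquad g(b(x))=\frac{S(x)}{m-1+\delta(x)}. \tag{12}
$$

Here $S(x)$ is proportional to $(1+x)^{-m/n}(1+x/m)^{-1/n}$ and is scaled so that $G$ has mass $n$.

The value is either $0$ or $1$. When $v=0$, everyone invests zero. When $v=1$, the joint density of a winner at $t$ and a loser at $a\in(0,t)$ is

$$
q(a,t)=\begin{cases}g(a)&\text{if }h(a,t)<0,\\ g(t)&\text{otherwise,}\end{cases} \tag{13}
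$$

and the remaining losers invest zero. Given $t$, the losers are placed at equally spaced quantiles of their distribution.

The first line of (13) makes a loser indifferent to raising her investment. The second makes a winner indifferent to lowering hers. Because $g$ is nonincreasing, no other deviation is profitable. Appendix A.4 gives the full construction and shows that it attains (11). We thus obtain our main result.

**Proposition 2.** *For every $n\ge2$ and $\mu\in(0,1]$,*

$$
\rho_n(\mu)=\int_0^\infty\big[\eta(x)-(1-\mu)\big]^+dx, \tag{14}
$$

*and the infimum is attained with a prior supported on $\{0,1\}$. In particular, for $n\ge3$, the minimum dissipation $\rho_n(1)$ over correlated equilibria is the unique solution $\rho$ of*

$$
J\Big(\rho+\frac n{n-2}\Big)=\frac n{n-2}. \tag{15}
$$

Equation (15) follows from (7) and (8), evaluated where $\delta$ vanishes. The next two results are proved in Appendix A.5.

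**Corollary 1.** *With two players, $\rho_2(\mu)=R_2^{\rm I}(\mu)=(1-\sqrt{1-\mu})^2$. For $n\ge3$, $\rho_n(\mu)<R_n^{\rm I}(\mu)$, so the all-pay auction guarantees strictly less than the first-price auction. As $n\to\infty$, $\rho_n(\mu)\to e^\mu-1-\mu$.*

**Corollary 2.** *The sequence $\rho_n(1)$ is nonincreasing. Every correlated equilibrium of the symmetric all-pay auction therefore dissipates at least $e-2$ of the prize, and no larger constant holds for all $n$.*

**Example 1.** Solving (15) numerically gives the following values for a known prize.

| $n$ | 2 | 3 | 4 | 10 | $\infty$ |
|---|---|---|---|---|---|
| Minimum dissipation | 1 | 0.789 | 0.762 | 0.732 | 0.718 |
| Maximum total payoff | 0 | 0.211 | 0.238 | 0.268 | 0.282 |

An organizer who knows the value but fears coordination should thus admit only two players. With enough uncertainty the comparison reverses. For $\mu=1/2$, the guarantee is about $0.086$ with two players and tends to about $0.149$ with many.

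## 6 Extension: a reserve price

Let $v=1$ and $r\in(0,1)$. The prize may now be withheld, so we maximize the players' total payoff $\Pi$ directly. Write

$$
d=n-2+r,\qquad \gamma=(m/d)^m,\qquad \lambda=np.
$$

The boundary now has up to two phases.

- If $p>r$, the curves follow (6) until the point $x_1$ where $s(x_1)=r$. This is the first phase.
- If $p\le r$, there is no first phase. The curves start at $x_1=n(r-p)/m$, with $b(x_1)=s(x_1)=r$.

In the second phase, $s$ stays at $r$, while $b$ follows the first equation in (6) until $b(X)=1$. In this phase $\delta$ stands for $1-b+r$. Integration gives

$$
1+X=(1+x_1)\Big(\frac{m-1+\delta(x_1)}{d}\Big)^n. \tag{16}
$$

We use (9) for $b$ in both phases and for $s$ in the first phase. Staying out receives the score $\varphi(0)=-X/n$. By Appendix A.3, $T(a)=a-p$ on $[r,1]$. The remaining condition, $T(0)=-p$, is equivalent to

$$
(n-2)\lambda+n=nr\varphi(r)+dX. \tag{17}
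$$

When (17) holds, the construction in Appendix A.4 gives total payoff $1-\lambda$. In it, a winner sometimes obtains the prize at the reserve price while everyone else stays out. Appendix A.6 solves (17) and checks the hypotheses of Proposition 1, which yields the following result.

**Proposition 3.** *Let $v=1$ and $0<r<1$, and let $\Pi^*$ be the maximal total payoff over correlated equilibria.*

*(i) If $\gamma\le2+mr$, then*

$$
\Pi^*=\frac{2d+n(1-r^2)-\gamma(n-2+nr)}{d+\gamma}.
$$

*(ii) If $\gamma>2+mr$, then $\Pi^*=1-nr-\int_0^{x_1}\eta$. Here $\delta$ and $\eta$ are as in Section 5.2, and $x_1>0$ is the unique solution with $\delta(x_1)>r$ of*

$$
d\Big[(1+x_1)\Big(\frac{m-1+\delta(x_1)}{d}\Big)^n-1\Big]=n+rx_1+(n-2)\Big(nr+\int_0^{x_1}\eta\Big).
$$

**Example 2.** For two players, Proposition 3 gives

$$
\Pi^*=\begin{cases}(\sqrt2-1)\,r& \text{if } r\le\sqrt2-1,\\[2pt] \dfrac{2r^2(1-r)}{1+r^2}& \text{if } r\ge\sqrt2-1.\end{cases}
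$$

As we recall it, the second expression is also the payoff of Pavlov's (2023) two-player construction, so on that range we claim only its optimality.

For fixed $r$ and $n\to\infty$, case (i) applies, and $\Pi^*\to3-r^2-(1+r)e^{1-r}$. This limit peaks at $r=1-\ln2$. A moderate reserve price therefore benefits players who can coordinate.

## 7 Concluding remarks

Full rent dissipation is robust to correlation only when there are two players and no reserve price. With more players, private recommendations can save up to $3-e$ of a known prize, and no more. The same force makes the all-pay auction strictly less robust than the first-price auction once there are three players.

Our results are exact for a known value, for priors on $\{0,1\}$, and for an organizer who knows only the mean and the upper bound of the value. For any other fixed prior with mean $\mu$ and $r=0$, they place the guarantee between $\rho_n(\mu)$ and $\mu\rho_n(1)$. The upper bound comes from leaving the players uninformed about $v$ and rescaling the equilibrium for a known prize. We have not determined the exact guarantee for such priors.

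## References

Baye, M., D. Kovenock and C. de Vries (1996). The all-pay auction with complete information. *Economic Theory* 8, 291–305.

Bergemann, D., B. Brooks and S. Morris (2017). First-price auctions with general information structures: Implications for bidding and revenue. *Econometrica* 85, 107–143.

Bergemann, D., B. Brooks and S. Morris (2019). Revenue guarantee equivalence. *American Economic Review* 109, 1911–1929.

Bergemann, D. and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. *Theoretical Economics* 11.

Brooks, B. and S. Du (2021). Optimal auction design with common values: An informationally robust approach. *Econometrica* 89.

Chi, C. K., P. Murto and J. Välimäki (2019). All-pay auctions with affiliated binary signals. *Journal of Economic Theory* 179, 99–130.

Du, S. (2018). Robust mechanisms under common valuation. *Econometrica* 86.

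Feldman, M., B. Lucier and N. Nisan (2016). Correlated and coarse equilibria of single-item auctions. arXiv:1601.07702.

Hillman, A. and J. Riley (1989). Politically contestable rents and transfers. *Economics and Politics* 1.

Krishna, V. and J. Morgan (1997). An analysis of the war of attrition and the all-pay auction. *Journal of Economic Theory* 72.

Lopomo, G., L. Marx and P. Sun (2011). Bidder collusion at first-price auctions. *Review of Economic Design* 15.

Lu, J., H. Ma and Z. Wang (2018). Ranking disclosure policies in all-pay auctions. *Economic Inquiry* 56.

Morath, F. and J. Münster (2008). Private versus complete information in auctions. *Economics Letters* 101.

Pavlov, G. (2023). Correlated equilibria and communication equilibria in all-pay auctions. *Review of Economic Design*, doi:10.1007/s10058-023-00333-x.

Rentschler, L. and T. Turocy (2016). Two-bidder all-pay auctions with interdependent valuations, including the highly competitive case. *Journal of Economic Theory* 163.

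Zhang, L. (2026). Coarse revenue guarantee in first price auction and beyond. arXiv:2610.24901.

## Appendix A: Omitted derivations and proofs

### A.1 The first-price guarantee

Let $H$ be the cdf of the winning bid $B$ in a first-price auction. Suppose a bidder raises all her bids of at most $y$ to just above $y$. Summing these constraints over bidders gives

$$
m\,\mathbb E[(v-y)\mathbf 1\{B\le y\}]\le\int_0^yH.
$$

Also, $\mathbb E[v\mathbf 1\{B\le y\}]\ge H(y)-(1-\mu)$. Grönwall's inequality then gives $H(y)\le(1-\mu)(1-y)^{-n/m}$ for $y<1$, and integration gives $\mathbb E B\ge R^{\rm I}_n(\mu)$.

Equality holds under the signals of Section 4, with low types bidding zero and each unconditional bid having cdf $\theta(1-y)^{-1/m}$ on $[0,1-\theta^m]$. If $\mu=1$, it holds when everyone bids $1$.

### A.2 Proof of Proposition 1

If $I_i=1$, then $M_i\le a_i$. Hence (2) implies

$$
\mathbb E[v(1-I_i)\mathbf 1\{M_i\le y\}\mid a_i=a]\le y-a\quad\text{for } y\ge a\vee r,
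$$

$$
\mathbb E[vI_i\mathbf 1\{M_i>y\}\mid a_i=a]\ge a-y\quad\text{for } r\le y\le a.
$$

Define $u_a(t)=h(a,t\vee r)^-$ for $t\in[a,1]$. For $t\le a$, define $k_a(t)=h(t,a)^+$ if $t>r$, and $k_a(t)=0$ otherwise.

The function $u_a$ is continuous, nonincreasing and constant below $r$. Thus $u_a(t)=\nu([t,1])$ for a finite measure $\nu$ on $[a\vee r,1]$. The function $k_a$ is nondecreasing and left-continuous. Thus $k_a(t)=\nu'([r,t))$ for a finite measure $\nu'$ on $[r,a)$. Integrating the two inequalities above against $\nu$ and $\nu'$ gives

$$
\begin{aligned}
\mathbb E[v(1-I_i)u_a(M_i)\mid a_i=a]&\le\int_a^1u_a,\\
\mathbb E[vI_ik_a(M_i)\mid a_i=a]&\ge\int_r^{a\vee r}k_a.
\end{aligned} \tag{18}
$$

Let

$$
\Phi=\sum_i\varphi(a_i),\qquad D=\sum_i\big[(1-I_i)u_{a_i}(M_i)-I_ik_{a_i}(M_i)\big].
$$

By (4) and (18),

$$
\mathbb E[\Phi+vD]\le\mathbb E\sum_iT(a_i)\le R-np. \tag{19}
$$

Suppose player $i$ wins with investment $t$. Every loser $j$ has $M_j=t$, and $\Phi=\sum_{j\ne i}h(a_j,t)$. Therefore

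$$
\Phi+D=\sum_{j\ne i}h(a_j,t)^+-k_t(M_i)\ \ge\ 0, \tag{20}
$$

because $M_i$ is one of the losing investments.

Suppose instead that nobody wins. Then $r>0$, all players choose $0$, and

$$
\Phi+D=n\big[\varphi(0)+h(0,r)^-\big]\ge-n\varphi(r)/m\ge-1.
$$

In both cases $\Phi\ge n\varphi(0)$. Hence

$$
\Phi+vD=(1-v)\Phi+v(\Phi+D)\ge(1-v)\,n\varphi(0)-v\mathbf 1\{\text{nobody wins}\}. \tag{21}
$$

Take expectations and use (19). Since $\mu-\Pi=R+\mathbb E[v\mathbf 1\{\text{nobody wins}\}]$, we obtain (5). ∎

### A.3 Equations (10) and (17)

We treat Sections 5 and 6 together. For $r=0$, we set $x_1=X$, so there is no second phase. For $r>0$, we have $\bar b=1$.

Let $a=b(x)$. Since $\varphi(a)\ge0$, the first integral in (4) vanishes. For $t>r$, we have $h(t,a)>0$ exactly when $t>s(x)$. Thus

$$
T(b(x))=\frac{mx}n-\int_{s(x)}^{b(x)}\Big(\varphi(t)+\frac xn\Big)dt.
$$

The lower limit contributes nothing to the derivative: the integrand vanishes there in the first phase, and $s$ is constant in the second. By (6),

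$$
\frac d{dx}T(b(x))=\frac{m-1+\delta}{n}-xb'=b'.
$$

Now let $a=s(x)$ in the first phase. The second integral in (4) vanishes, and $h(a,t)<0$ exactly when $t<b(x)$. Thus

$$
T(s(x))=-\frac xn+\int_{s(x)}^{b(x)}\Big(\frac xn-\frac{\varphi(t)}m\Big)dt,
\qquad
\frac d{dx}T(s(x))=-\frac\delta n-\frac xm s'=s'.
$$

If there is a first phase, the curves start with $T(p)=0$. If there is none, they start with $T(r)=\varphi(r)=r-p$. In both cases, $T(a)=a-p$ on $[r,\bar b]$. For $a>\bar b$, the score is constant, so $T(a)\le T(\bar b)<a-p$. This proves (10).

For $r>0$, we have $h(0,t)\le0$ on $[r,1]$, and so

$$
T(0)=-\frac1m\Big(r\varphi(r)+\int_r^1\varphi\Big).
$$

The identity $T(1)=1-p$ gives $\int_r^1\varphi=dX/n-1+p$. Substituting shows that $T(0)=-p$ is equivalent to (17). ∎

### A.4 The equilibrium and proof of Proposition 2

We again treat both settings together. If $r=0$, assume $\eta(X)=1-\mu$. If $r>0$, assume (17). Write

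$$
\alpha=\frac1{n(1+x)},\qquad \beta=\frac1{n(m+x)}.
$$

**Step 1: The measure $G$.** Fix $Z>0$. Let $A=rZ/(m\delta(x_1))$ if $r>0$, and $A=0$ if $r=0$. Define $L$, $N$ and $S=L+mN$ by solving the following linear system backward from $L(X)=Z$ and $N(X)=0$:

$$
N'=-\alpha S,\qquad L'=\begin{cases}-\beta S&\text{in the first phase,}\\0&\text{in the second phase.}\end{cases}
$$

On passing backward from the second phase to the first, $L$ jumps up by $A$. The solution has $L>0$ and $N\ge0$. For $r=0$, this is the function $S$ of Section 5.3.

Let $G$ have an atom $Z$ at $0$, an atom $A$ at $r$, and density $g$ on $(r,\bar b)$. The density is given by (12), with the formula for $g(s(x))$ used only in the first phase. By (6), $N(x)=G((b(x),\bar b])$, and $L(x)=G([0,s(x)])$ in the first phase. In the second phase, $L=Z$. Choose $Z$ so that $G$ has mass $n$.

In the first phase, $S'/S=-\beta-m\alpha$ and $\delta'=-(m-1+\delta)\alpha-m\delta\beta$. Therefore

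$$
\begin{aligned}
\frac d{dx}\ln g(b(x))&=-(m-1)\Big[\alpha+\frac{\beta(1-\delta)}{m-1+\delta}\Big]\le0,\\
\frac d{dx}\ln g(s(x))&=(m-1)\Big[\beta+\frac{\alpha(1-\delta)}{\delta}\Big]\ge0.
\end{aligned} \tag{22}
$$

The two branches agree at $x=0$. In the second phase, the first derivative equals $-(m-1)\alpha$. At $x_1$, the density $g(b(x))$ jumps down as $x$ increases. Thus $g$ is nonincreasing on $(r,\bar b)$, and (13) gives

$$
g(t)\le q(a,t)\le g(a)\qquad\text{for } r<a<t<\bar b. \tag{23}
$$

**Step 2: The outcome.** For $t\in(r,\bar b)$, let $Q_t$ be the measure with density $q(\cdot,t)$ on $(r,t)$, an atom $Z$ at $0$, and an atom $A$ at $r$ if $h(r,t)<0$. Let $mw(t)$ be its total mass. Then

$$
mw(s(x))=L(x),\qquad mw(b(x))=L(x)+(1-\delta)g(b(x)).
$$

Let $W$ be the measure with density $w$ on $(r,\bar b)$ and an atom $rZ/m$ at $r$. It will be the distribution of the winning investment on the event $v=1$.

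If the winner invests $r$, everyone else stays out. If she invests $t>r$, we use systematic sampling. Draw $\xi$ uniformly on $(0,1)$, and place the losers at the quantiles $(j-1+\xi)/m$, $j=1,\dots,m$, of $Q_t/(mw(t))$. Finally, permute the players' identities uniformly at random.

Given $t$, the expected number of losers in a set $E$ is $Q_t(E)/w(t)$. The number of losers above $y$ equals $Q_t((y,t))/w(t)$ rounded up or down. Hence

$$
\Pr(\text{runner-up}>y\mid t)=\min\{1,\;Q_t((y,t))/w(t)\}. \tag{24}
$$

We now count winners and losers at each investment.

- At $a=b(x)$, the density is $w(a)+N=[S+(1-\delta)g(a)]/m=g(a)$.
- At $a=s(x)$, the density is $w(a)+(1-\delta)g(a)+N=S/m+(1-\delta)g(a)=g(a)$.
- At $r>0$, the mass is $rZ/m+(1-\delta(x_1))A=A$.
- At $0$, the mass is $rZ+(\bar b-r)Z=\bar bZ$.

Adding these up shows that $W$ has mass $1-Z(1-\bar b)/n$. With the remaining probability, set $v=0$ and let everyone choose $0$. This defines a probability distribution in which each player's investment has law $G/n$.

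If $r>0$, then $\bar b=1$, so $v=1$ almost surely. If $r=0$, the system in Step 1 shows that $(1+x/m)L+(1+x)N$ is constant. Comparing $x=0$ with $x=X$ gives $Z=n/(1+X/m)$. Hence $\Pr(v=0)=\eta(X)=1-\mu$, as required.

**Step 3: Obedience.** For $a\in(r,\bar b)$, the count above reads $g(a)=w(a)+\int_a^{\bar b}q(a,t)\,dt$. With (23) and $\bar b\le1$, it gives

$$
w(a)\ge a\,g(a). \tag{25}
$$

Consider a player told to invest $a\in(r,\bar b)$. She knows that $v=1$.

- She loses to an investment $t>a$ with density $q(a,t)/g(a)\le1$. Raising her investment therefore gains no more than it costs.
- If she lowers it to $y\in[r,a)$, then by (24) her winning probability falls by at least $\min\{w(a),Q_a((y,a))\}/g(a)$. By (23) and (25), this is at least $a-y$.
- Staying out is unprofitable by (25).

A player told to invest $r>0$ loses to higher investments with density at most one. She wins with probability $rZ/(mA)=\delta(x_1)\ge r$. Thus she gains neither from raising her investment nor from staying out.

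A player told to choose $0$ earns zero. On the event $v=1$, the conditional law of her highest rival has an atom $r$ at $r$ and density one on $(r,\bar b)$. Any investment $y\ge r$ therefore yields an expected prize of at most $y$. The outcome is obedient.

**Step 4: Equality in (5).** By (13) and Step 3, the value-weighted conditional law of $M_i$ has density one wherever $t>a\vee r$ and $u_a(t)>0$. For $a=0$, the atom at $r$ accounts for $\int_0^ru_0$. Hence the first inequality in (18) binds.

The function $k_a$ is nonzero only when $a=b(x)$, and then only on $(s(x),a]$. By (25),

$$
Q_a((s(x),a))=(a-s(x))g(a)\le w(a).
$$

So when the winner invests $a$, at most one loser lies in this interval. By (24), the conditional density of $M_i$ there is one. Hence the second inequality in (18) binds, and (20) holds with equality.

When $v=0$, everyone chooses $0$, and when $v=1$ there is a winner. Thus (21) binds. Finally, $T(a)=a-p$ at every investment that is used, so (19) binds.

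It follows that (5) holds with equality. For $r=0$, this gives equality in (11) and proves Proposition 2. ∎

### A.5 Proofs of Corollaries 1 and 2

For $n=2$, we have $\eta=(1+x)^{-2}$, so (1) and (14) coincide.

For $n\ge3$, let $f=(1+x/m)^{-m}$. For $x>0$,

$$
f'+(m-1+f)\alpha+mf\beta=\frac{(m-1)\alpha f}{1+x/m}\Big[\Big(1+\frac xm\Big)^n-1-\frac{nx}m\Big]>0.
$$

The left side vanishes when $f$ is replaced by $\delta$, and $f(0)=\delta(0)$. Multiplying by the integrating factor in (7) shows that $f>\delta$ for $x>0$. Thus $\eta<(1+x/m)^{-n}$, and the strict inequality follows from (1) and (14).

Since $J(x)\ge\ln(1+x)$, we have $\eta\le0$ for $x\ge e^3-1$ and all $n\ge3$. By (7), $\eta\to1-\ln(1+x)$ pointwise as $n\to\infty$. Dominated convergence gives

$$
\rho_n(\mu)\to\int_0^\infty[\mu-\ln(1+x)]^+dx=e^\mu-1-\mu.
$$

This proves Corollary 1.

For Corollary 2, note first that $\rho_n(1)\le1=\rho_2(1)$. Now let $n\ge3$, and take the equilibrium of Appendix A.4 with $\mu=1$ and $r=0$.

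The density $w$ is continuous at $p$. It is increasing on $(0,p)$, where it equals $L/m$. On $(p,1)$ it equals $g-N$. By (22), its derivative there has the sign of

$$
\frac{\delta(m-1+\delta)(m+x)}{(1-\delta)(1+x)}-(m-1),
$$

which is decreasing in $x$. Hence $w$ first rises and then falls.

Moreover, $X=\rho_n(1)+\frac n{n-2}\le\frac{2m}{m-1}$, and therefore

$$
w(1^-)=\frac Z{m-1}=\frac{nm}{(m-1)(m+X)}\ge1.
$$

It follows that $w<1$ on an initial interval and $w\ge1$ afterward. Since $\int_0^1w=1$, we obtain $\int_0^yw\le y$ for all $y\in[0,1]$.

An additional player who always invests zero thus has no profitable deviation. Her presence does not affect the incentives checked in Step 3. Hence $\rho_{n+1}(1)\le\rho_n(1)$, and the limit in Corollary 1 completes the proof. ∎

### A.6 Proof of Proposition 3

By Proposition 1 and Appendices A.3 and A.4, it suffices to solve (17) with $\varphi(r)\le m/n$. Any such solution gives $\Pi^*=1-\lambda$.

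**Case (i).** Suppose there is no first phase, so that $\lambda\le nr$. Then $\delta(x_1)=1$ and $n\varphi(r)=nr-\lambda=mx_1$. By (16), equation (17) becomes $\Psi(\lambda)=0$, where

$$
\Psi(\lambda)=r(nr-\lambda)+\gamma(m+nr-\lambda)-d-(n-2)\lambda-n.
$$

This function is affine with slope $-(d+\gamma)$, and $\Psi(nr)=m(\gamma-2-mr)$. Its root therefore satisfies $\lambda\le nr$ exactly when $\gamma\le2+mr$.

Bernoulli's inequality gives

$$
m\gamma=d\Big(1+\frac{1-r}d\Big)^n\ge d+n(1-r).
$$

Hence

$$
\Psi(r)\ge mr^2+rd-nr^2-(n-2)r=0.
$$

The root thus satisfies $\lambda\ge r$, so $\varphi(r)\le mr/n\le m/n$. Solving $\Psi(\lambda)=0$ gives the stated value of $1-\lambda$.

**Case (ii).** With a first phase of length $x_1$, we have

$$
\lambda=nr+\int_0^{x_1}\eta,\qquad \varphi(r)=-\frac{x_1}{n}\le0.
$$

By (16), equation (17) is the equation displayed in part (ii) of the proposition.

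Let $\bar x$ solve $\delta(\bar x)=r$, with $\delta$ given by (7). Consider the left side of that equation minus its right side, as a function of $x_1\in[0,\bar x]$.

- At $x_1=0$, the difference is $m(\gamma-2-mr)>0$.
- At $x_1=\bar x$, we have $X=\bar x$. By (8), the difference is $(n-2)(\bar x-\lambda)-n=-nr(m+\bar x)<0$.

By continuity, there is a root in $(0,\bar x)$. Every such root gives $\Pi^*=1-\lambda$, and $\lambda$ is strictly increasing in $x_1$ on this interval. Hence the root is unique. ∎
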